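# A sum-of-squares proof of the Howe–Tan theorem on homogeneous functions on light cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howe and Tan determined the submodules and unitary constituents of the representations of $\mathrm O(p,q)$, $\mathrm U(p,q)$ and $\mathrm{Sp}(p,q)$ on homogeneous functions on the light cone. We give a short proof for all three families and all parameters. One quadratic identity shows that the transition operators between neighbouring spaces of spherical harmonics have no common kernel. This replaces the analysis of transitions between individual $K$-types.

## 1. Introduction

**Previous results.** The theorem below is due to Howe and Tan [HT]. Earlier cases include the orthogonal groups (Molchanov [Mo]) and the spherical principal series in rank one (Kostant [Kos], Johnson–Wallach [JW]).

Howe and Tan group the $K$-types into *fibres* indexed by lattice points $(m,n)$. The Lie algebra moves each fibre to its four neighbours, with explicit scalar coefficients. For $\mathrm U(p,q)$ and $\mathrm{Sp}(p,q)$ a fibre is in general a one- or two-parameter family of $K$-types, and the main difficulty is to show that a submodule cannot contain only part of a fibre. They do this by moving from each $K$-type to its neighbours in the fibre. In the complex case this uses eight families of transition maps [HT, §6.2]. In the quaternionic case it uses a six-parameter family of highest weight vectors and four identities for operators of degree up to three [HT, (6.13)–(6.16)].

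Later work gives other approaches to parts of the theorem. Branson, Ólafsson and Ørsted [BÓØ, Cor. 2.6] obtain the scalar coefficients from a commutator. Their formula does not decide which transition maps are nonzero. Kobayashi [Kob] and Schlichtkrull, Trapa and Vogan [STV] treat the corresponding branching laws for the discrete series of hyperboloids, which are cohomologically induced. The simplest proof of the whole theorem that I know of is that of [HT], with the coefficients computed as in [BÓØ].

**What is new.** The contribution is a proof that never moves inside a fibre. It has three steps.

1. For the transition operators $T_B$ between two neighbouring fibres, we compute $\sum_B T_B^*T_B$ in a few lines (Lemma 3).
2. The triangle inequality then shows that the $T_B$ are jointly injective and jointly surjective, and that fibres on the boundary of the lattice region are irreducible (Lemma 4).
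3. Every region cut out by the barriers contains an irreducible fibre (Lemma 5). A submodule that meets the region reaches this fibre by injectivity, and then fills the region by surjectivity.

The same argument determines the invariant Hermitian forms. It treats the complex and quaternionic cases together, and needs no highest weight theory for $K$ and no Clebsch–Gordan coefficients.

The lattice picture and the recursion for Hermitian forms come from [HT]. Formula (3) is an instance of the idea of [BÓØ], and Lemma 1 is classical; both are proved here. Lemma 3 is an identity of Capelli type. Related constants for the rank one spherical series are computed case by case in [JW] and [AH].

**Standard facts used.** Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, with standard real basis $e_0=1,e_1,\dots,e_{d-1}$. Let $L$ be its group of elements of norm one, and let $\mathbb N=\{0,1,\dots\}$.

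* $L^2(S^{N-1})$ is the orthogonal sum of the spaces $\mathcal H^m(\mathbb R^N)$ of homogeneous harmonic polynomials. The nonnegative Laplacian acts on $\mathcal H^m$ by $m(m+N-2)$. The homogeneous polynomials of degree $m$ form the space $\bigoplus_i |x|^{2i}\mathcal H^{m-2i}$.
* Each irreducible representation $\tau$ of $L$ occurs in $\mathcal H^k(\mathbb F)$ for exactly one $k=|\tau|$. For $\mathbb R$, the trivial and sign characters have $k=0,1$. For $\mathbb C$, $\tau(h)=h^{\pm k}$. For $\mathbb H$, $\dim\tau=k+1$. For $d>1$, the Casimir element $\sum_{i\ge1}e_i^2$ acts on $\tau$ by $-k(k+d-2)$.
* Tensor products $\tau\otimes\tau'$ are multiplicity free. If $\sigma\subset\tau\otimes\tau'$ and $(j,k,l)=(|\sigma|,|\tau|,|\tau'|)$, then
$$|k-l|\le j\le k+l,\qquad j\equiv k+l \pmod 2. \tag{1}$$
For $\mathbb H$ the converse holds.
* Closed invariant subspaces of an admissible representation correspond to $(\mathfrak g,K)$-submodules. An irreducible admissible $(\mathfrak g,K)$-module with an invariant inner product comes from a unitary representation [HC]. As in [HT], we therefore work with $(\mathfrak g,K)$-modules.

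## 2. The theorem

Let $p\ge q\ge1$, $P=dp$ and $Q=dq$. Let $G$ be the group of $\mathbb F$-linear isometries of $|x|^2-|y|^2$ on the right vector space $\mathbb F^p\oplus\mathbb F^q$. Let $K=\mathrm U(p,\mathbb F)\times \mathrm U(q,\mathbb F)$.

For $a\in\mathbb C$, let $S^a$ be the space of smooth functions on the cone $|x|=|y|\ne0$ that are positively homogeneous of degree $a$. Put
$$\rho=\tfrac12(P+Q)-1,\qquad \nu=a+\rho .$$
The group $L$ acts on $S^a$ by right translation and commutes with $G$. Fix an irreducible representation $\sigma$ of $L$, put $j=|\sigma|$, and let
$$I=\text{the $K$-finite vectors in }\operatorname{Hom}_L(\sigma,S^a).$$
In the notation of [HT], this gives $S^{a\pm}$ for $\mathbb R$. For $\mathbb C$ it gives $S^{\alpha,\beta}$, with $a=\alpha+\beta$ and $\sigma(h)=h^{\alpha-\beta}$. For $\mathbb H$ it gives the multiplicity space of $\sigma$ in $S^a_j$. In the complex case we may assume $\sigma(h)=h^j$, by conjugating the coordinates.

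Identify $S^a$ with $C^\infty(M)$, where $M=S^{P-1}\times S^{Q-1}$. The **fibre** over $v=(m,n)$ is
$$E_v=\operatorname{Hom}_L\big(\sigma,\ \mathcal H^m(\mathbb F^p)\otimes\mathcal H^n(\mathbb F^q)\big).$$
For $\mathrm U(p,1)$ we follow [HT]: we let $n$ range over $\mathbb Z$ and replace $\mathcal H^n(\mathbb C)$ by the line spanned by the function $y^n$ on the circle.

Let $\Lambda=\{v:E_v\ne0\}$, and write $E(\Gamma)=\bigoplus_{v\in\Gamma}E_v$ for $\Gamma\subset\Lambda$. We show in §3 that $I=E(\Lambda)$, and that $\Lambda$ is given by $m+n\equiv j\pmod2$ together with the following conditions.

| $G$ | Conditions |
|---|---|
| any $\mathbb F$, $q\ge2$ | $m,n\ge0$ and $m+n\ge j$ |
| $\mathrm{Sp}(p,1)$, $p\ge2$ | $n\ge0$ and $m\ge\lvert n-j\rvert$ |
| $\mathrm U(p,1)$, $p\ge2$ | $m\ge\lvert n-j\rvert$ |
| $\mathrm{Sp}(1,1)$ | $\lvert m-n\rvert\le j\le m+n$ |
| $\mathrm U(1,1)$ | $m=\lvert n-j\rvert$ |
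| $\mathrm O(p,1)$ | $m\ge0$, $n\in\{0,1\}$, and $m\le1$ if $p=1$ |

Join $v,w\in\Lambda$ by an **edge** if $w-v=(\pm1,\pm1)$. The step $v\to w$ has the **label**
$$c(v,w)=\tfrac12\big(\kappa(w)-\kappa(v)\big),\qquad \kappa(m,n)=m(m+P-2)+n(n+Q-2).$$
Reversing a step changes the sign of its label. For $w=v+(\epsilon,\delta)$, put $A^{\epsilon\delta}(v)=\nu-c(v,w)$. These are the coefficients of [HT]:
$$\begin{aligned}
A^{++}&=a-m-n, & A^{+-}&=a-m+n+Q-2,\\
A^{-+}&=a+m-n+P-2,\qquad & A^{--}&=a+m+n+P+Q-4 .
\end{aligned}$$

Call one of these four functions $A$ **active** if its values on $\Lambda$ are even integers. We then call $\{A\ge0\}$ an **active half-plane**. A **cell** is a class of points of $\Lambda$ that lie in exactly the same active half-planes. Let $\Lambda_v$ be the set of points of $\Lambda$ that lie in every active half-plane containing $v$.

**Theorem (Howe–Tan).**

**(a)** *Every nonzero vector of $E_v$ generates the submodule $E(\Lambda_v)$, and every submodule of $I$ is a sum of these. The composition factors of $I$ are the subquotients $E(\Gamma)$, one for each cell $\Gamma$.*

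**(b)** *The factor $E(\Gamma)$ has a nonzero invariant Hermitian form if and only if $\nu\in\mathbb R\cup i\mathbb R$. It is unitarizable if and only if $c(v,w)^2-\nu^2>0$ for every edge with both ends in $\Gamma$. For $\nu\in i\mathbb R$, all of $I$ is unitary.*

**(c)** *Let $G=\mathrm U(p,q)$ with $q\ge2$, or $G=\mathrm{Sp}(p,q)$ with $q\ge1$. For every irreducible constituent $J$ of the $\mathrm O(P,Q)$-module $S^a$, the $G$-module $\operatorname{Hom}_L(\sigma,J)$ is irreducible or zero.*

This contains Theorems 4.2, 5.5 and 5.6 of [HT], as well as their results for $\mathrm O(p,q)$ and $\mathrm U(p,1)$. In §7 we read off the explicit lists.

## 3. The fibres

Write $K_1=\mathrm U(p,\mathbb F)$, $\mathcal H^m=\mathcal H^m(\mathbb F^p)$ and $V^p_{m,\tau}=\operatorname{Hom}_L(\tau,\mathcal H^m)$.

**Lemma 1.**

1. *The $K_1$-module $V^p_{m,\tau}$ is irreducible or zero. It is nonzero exactly when $m\in|\tau|+2\mathbb N$ if $p\ge2$, and exactly when $m=|\tau|$ if $p=1$.*
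2. *For $m\ne m'$, the spaces $\mathcal H^m$ and $\mathcal H^{m'}$ have no $K_1$-type in common.*

*Proof.* We use the classical argument with zonal functions. Let $o=(1,0,\dots,0)$, let $K_o\subset K_1$ be its stabilizer, and let $Z^m$ be the space of $K_o$-fixed vectors in $\mathcal H^m$. If $p=1$, then $Z^m=\mathcal H^m(\mathbb F)$.

If $p\ge2$, a $K_o$-fixed homogeneous polynomial has the form $\sum_i t^ig_i(x_1)$, where $t=|x|^2-|x_1|^2$. It is harmonic exactly when
$$\Delta g_i+2(i+1)(2i+P-d)\,g_{i+1}=0\quad\text{for all } i .$$
So restriction to the line $o\mathbb F$ identifies $Z^m$ with the space of all homogeneous polynomials of degree $m$ on $\mathbb F$. In both cases, $\tau$ occurs in $Z^m$ exactly under the condition in part 1.

(1) View $V^p_{m,\tau}$ as the space of harmonic maps $f:\mathbb F^p\to\tau^*$ of degree $m$ with $f(xh)=\tau^*(h)^{-1}f(x)$. A $K_o$-fixed $f$ is determined by its restriction to $o\mathbb F$, hence by $f(o)$.

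Let $W\ne0$ be a $K_1$-submodule. Since $K_1$ is transitive on the sphere, the space $\{f(o):f\in W\}$ is nonzero and $L$-stable, so it equals $\tau^*$. Averaging over $K_o$ shows that $W$ contains a fixed vector with any prescribed value at $o$. Thus there are nonzero fixed vectors, and $W$ contains all of them. Any two nonzero submodules therefore intersect, which proves irreducibility. It also follows that $V^p_{m,\tau}\ne0$ exactly when $\tau$ occurs in $Z^m$.

(2) Let $\Phi:\mathcal H^m\to\mathcal H^{m'}$ be $K_1$-equivariant, with $m<m'$. The functional $f\mapsto\Phi f(o)$ is integration against an element of $Z^m$. On the sphere this element equals $g(x_1)$ for a polynomial $g$ of degree at most $m$. By equivariance, $\Phi f(z)=\int f(x)g(z^*x)\,dx$. This has degree at most $m$ in $z$, so it is orthogonal to $\mathcal H^{m'}$. Hence $\Phi=0$. ∎

It follows that distinct fibres have no $K$-type in common. So $I=E(\Lambda)$, and every $K$-stable subspace of $I$ is the sum of its intersections with the fibres. Moreover
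$$E_{m,n}=\bigoplus_{\tau,\tau':\ \sigma\subset\tau\otimes\tau'}V^p_{m,\tau}\otimes V^q_{n,\tau'}, \tag{2}$$
and each nonzero summand is $K$-irreducible. For $\mathrm U(p,1)$ the formula reads $E_{m,n}=V^p_{m,h^{j-n}}\otimes\mathbb Cy^n$.

We can now check the table. It is immediate for $\mathbb F=\mathbb R$, for $\mathrm U(p,1)$ and for $\mathrm{Sp}(1,1)$. In the other cases, necessity follows from (1) and Lemma 1. For sufficiency put $k=|\tau|$ and $l=|\tau'|$. For $\mathrm{Sp}(p,1)$, take $l=n$ and $k=|n-j|$. For $q\ge2$, choose $k\le m$ and $l\le n$ of the same parities as $m$ and $n$, with $k+l=j$. This is possible unless $j=0$ and $m,n$ are odd, in which case take $k=l=1$.

**Lemma 2.**

1. *A step $v\to w$ leaves an active half-plane if and only if $c(v,w)=\nu$. So an edge joins different cells if and only if $c^2=\nu^2$.*
2. *If $w\in\Lambda_v$, there is a path in $\Lambda$ from $v$ to $w$ none of whose steps leaves an active half-plane. In particular, cells are connected.*

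*Proof.* (1) A step in direction $(\epsilon,\delta)$ lowers $A^{\epsilon\delta}$ by $2$ and lowers none of the other three functions. Also, if $A^{\epsilon\delta}$ vanishes at a point of $\Lambda$, it is active.

(2) It suffices to find a path on which $m+n$ and $m-n$ are both monotone. In the first four rows of the table, $\Lambda$ is stable under adding $(1,1)$, and its points on each line $m+n=\text{const}$ are consecutive. So start at the endpoint with smaller $m+n$, move in direction $(1,1)$, and then move along such a line. In the last two rows, $\Lambda$ is itself a monotone path. ∎

## 4. The action of the Lie algebra

Let $\langle x,x'\rangle=\operatorname{Re}x^*x'$. For a $p\times q$ matrix $B$ over $\mathbb F$, put
$$\omega_B(x,y)=\langle x,By\rangle .$$
This function is real and $L$-invariant. The noncompact part of $\mathfrak g$ acts by the derivatives $\pi_B$ along the vector fields $(By,B^*x)$, which are the Euclidean gradients of the $\omega_B$.

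Extend $f\in C^\infty(M)$ to $|x|^af(x/|x|,y/|y|)$ and differentiate. With gradients taken on $M$, this gives
$$\pi_Bf=a\,\omega_Bf+\nabla\omega_B\cdot\nabla f .$$
Let $D$ be the nonnegative Laplacian of $M$. It acts on $E_v$ by $\kappa(v)$, and $D\omega_B=2\rho\,\omega_B$. The product rule gives $[D,\omega_B]f=2\rho\,\omega_Bf-2\nabla\omega_B\cdot\nabla f$. Therefore
$$\pi_B=\nu\,\omega_B-\tfrac12[D,\omega_B]. \tag{3}$$
For $\nu\in i\mathbb R$ this is skew-adjoint for the $L^2(M)$ inner product $(\cdot,\cdot)$. This proves the last assertion of (b).

Let $\xi_1,\dots,\xi_P$ be the real coordinates of $x$. For $f\in\mathcal H^m$ put
$$\xi_r^-f=\frac{\partial_rf}{2m+P-2},\qquad \xi_r^+f=\xi_rf-|x|^2\,\xi_r^-f,$$
with $\xi_r^-f=0$ if $m=0$. Both polynomials are harmonic, because $\Delta(\xi_rf)=2\partial_rf$ and $\Delta(|x|^2\partial_rf)=2(2m+P-2)\partial_rf$. So on the sphere, multiplication by $\xi_r$ is the sum of the raising operator $\xi_r^+$ and the lowering operator $\xi_r^-$, and these are adjoint to each other. Write $x^\pm=(\xi_r^\pm)_r$, and define $y^\pm$ likewise as the parts of multiplication by $y$ that raise and lower $n$.

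For $w=v+(\epsilon,\delta)$, the component of multiplication by $\omega_B$ from $E_v$ to $E_w$ is then
$$T_B=\omega_B(x^\epsilon,y^\delta).$$
The operator for the reverse step is $T_B^*$. By (3),
$$\text{the component of $\pi_B$ from $E_v$ to $E_w$ is }\ \big(\nu-c(v,w)\big)\,T_B. \tag{4}$$

## 5. The sum of squares

Let $B$ run over the standard real basis of the $p\times q$ matrices over $\mathbb F$. Let $R_i$ and $R_i'$ be the derivatives along the vector fields $xe_i$ and $ye_i$. For $i\ge1$ they give the action of the Lie algebra of $L$ on the two factors of $\mathcal H^m\otimes\mathcal H^n$. Put
$$m_-=m,\qquad m_+=m+P-2,\qquad n_-=n,\qquad n_+=n+Q-2 .$$

**Lemma 3.** *Suppose $P,Q>2$. For the direction $(\epsilon,\delta)$ we have, on $\mathcal H^m(\mathbb F^p)\otimes\mathcal H^n(\mathbb F^q)$,*
$$(2m+P-2)(2n+Q-2)\sum_BT_B^*T_B=m_\epsilon n_\delta+\epsilon\delta\sum_{i\ge1}R_i\otimes R_i' . \tag{5}$$

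*Proof.* The $\omega_B(x,y)$ are the real coordinates of the matrix $xy^*$. Hence
$$\sum_B\omega_B(x,y)\,\omega_B(x',y')=\operatorname{Re}\big((x^*x')(y'^*y)\big)=\sum_{i=0}^{d-1}\langle xe_i,x'\rangle\langle ye_i,y'\rangle .$$
This identity is real-linear in each of the four vectors. We may therefore substitute $x^{-\epsilon},y^{-\delta},x^\epsilon,y^\delta$ for $x,y,x',y'$, keeping the unprimed variables on the left. We get
$$\sum_BT_B^*T_B=\sum_{i=0}^{d-1}N_i^\epsilon\otimes N_i'^{\,\delta},\qquad N_i^\epsilon=\sum_r(xe_i)_r^{-\epsilon}\,\xi_r^\epsilon ,$$
with $N_i'^{\,\delta}$ defined in the same way from $y$.

The formula for $\xi_r^-$ gives $(2m+P-2)N_i^-=R_i$, and $R_0=m$ by Euler's identity. The sum $N_i^++N_i^-$ is the degree-preserving part of multiplication by $\langle xe_i,x\rangle$. On the sphere this function is $1$ for $i=0$ and $0$ otherwise. Thus
$$(2m+P-2)N_0^\epsilon=m_\epsilon,\qquad (2m+P-2)N_i^\epsilon=-\epsilon R_i\quad(i\ge1).$$
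The same holds for $y$, and (5) follows. ∎

If $\mathbb F=\mathbb R$ or $G=\mathrm U(p,1)$, every fibre is $K$-irreducible by §3. Call these the *elementary cases*. In all other cases $d\ge2$ and $P,Q\ge4$.

**Lemma 4.** *Let $v\in\Lambda$ and $w=v+(\epsilon,\delta)$.*

1. *If $w\in\Lambda$, the maps $T_B:E_v\to E_w$ have zero common kernel, and their images span $E_w$.*
2. *If $w\notin\Lambda$, then $E_v$ is $K$-irreducible.*

*Proof.* The statement about images follows from the statement about kernels for the reverse step, by taking adjoints.

*Elementary cases.* The common kernel is $K$-stable, so we need only show that some $T_B$ is nonzero. For $\mathbb F=\mathbb R$, each $T_B$ is the tensor product of a coordinate of $x^\epsilon$ and a coordinate of $y^\delta$. A nonconstant polynomial has a nonzero partial derivative. So between two consecutive nonzero spaces of harmonics, some lowering operator and its adjoint are nonzero, as required.

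For $\mathrm U(p,1)$ we may assume $\epsilon=+$, by taking adjoints. The fibre $E_v$ contains the monomial $x_1^r\bar x_p^{\,s}y^n$, where $r+s=m$ and $r-s+n=j$. Multiplying by $x_1\bar y$ or $\bar x_py$ gives the corresponding monomial of $E_w$. Both multipliers are complex linear combinations of the $\omega_B$.

*Other cases.* Take a nonzero summand $(\tau,\tau')$ of (2), and put $k=|\tau|\le m$ and $l=|\tau'|\le n$. Expanding the Casimir operator $\sum_{i\ge1}(R_i+R_i')^2$ shows that $\sum_{i\ge1}R_i\otimes R_i'$ acts on this summand by
$$\gamma=\tfrac12\big[k(k+d-2)+l(l+d-2)-j(j+d-2)\big].$$
By the triangle inequality (1),
$$-kl\ \le\ \gamma\ \le\ kl+(d-2)\min(k,l),$$
with equality on the left only if $j=k+l$, and on the right only if $j=|k-l|$.

By (5), the common kernel is the sum of the summands on which $m_\epsilon n_\delta+\epsilon\delta\gamma=0$. If $w$ has a negative coordinate, then $m=0$ or $n=0$. In that case (2) has just one summand and the lemma holds. Otherwise $m_\epsilon n_\delta>0$, and we check the four directions.

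* For $(+,+)$, we have $m_+n_++\gamma>mn-kl\ge0$, so there is no vanishing.
* For $(-,-)$, we have $mn+\gamma\ge mn-kl\ge0$. Vanishing forces $(k,l)=(m,n)$ and $j=m+n$.
* For $(+,-)$, we have $\gamma\le(k+d-2)l\le(m+P-2)n$. Vanishing forces $(k,l)=(m,n)$ and $p=1$. Then $\mathbb F=\mathbb H$, and equality in the first inequality gives $j=m-n$.
* For $(-,+)$, vanishing likewise forces $(k,l)=(m,n)$, $q=1$, $\mathbb F=\mathbb H$ and $j=n-m$.

In each case of vanishing, the table shows that $w\notin\Lambda$. This proves part 1.

In each such case the pair $(\tau,\tau')$ is also uniquely determined: for $\mathbb H$ by $(k,l)=(m,n)$, and for $\mathbb C$ because $j=m+n$ forces $(\tau,\tau')=(h^m,h^n)$. If $w\notin\Lambda$, the common kernel is all of $E_v$, so $E_v$ has only one summand. This proves part 2. ∎

**Lemma 5.** *Every cell $\Gamma$ contains a point $u$ such that $E_u$ is $K$-irreducible.*

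*Proof.* We may exclude the elementary cases. Choose $u=(m,n)\in\Gamma$ with $n$ least. By Lemma 4 it suffices to show that one of the points $w_\pm=(m\pm1,n-1)$ is not in $\Lambda$.

Suppose both are in $\Lambda$, so that $n\ge1$. Neither is in $\Gamma$, so by Lemma 2 the labels $c_\pm=c(u,w_\pm)$ satisfy $c_+^2=\nu^2=c_-^2$. But
$$c_+-c_-=2m+P-2>0,\qquad c_++c_-=4-Q-2n<0,$$
a contradiction. ∎

## 6. Proof of the theorem

**(a)** By (4) and Lemma 2, each $E(\Lambda_v)$ is a submodule. Let $W=\bigoplus W_v$ be any submodule, with $W_v\subset E_v$. If a step $v\to w$ leaves no active half-plane, then (4) gives $T_BW_v\subset W_w$ for all $B$. By Lemma 4,
$$W_v\ne0\ \Longrightarrow\ W_w\ne0,\qquad\qquad W_v=E_v\ \Longrightarrow\ W_w=E_w .$$

Suppose $W_v\ne0$, and choose $u$ in the cell of $v$ as in Lemma 5. The first implication, applied along a path from Lemma 2, gives $W_u\ne0$. Hence $W_u=E_u$. The second implication then gives $W_w=E_w$ for every $w\in\Lambda_u=\Lambda_v$. This proves the statements about submodules.

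Now list the cells in decreasing order of the number of active half-planes containing them. The partial sums of the $E(\Gamma)$ are submodules, and the successive quotients are irreducible by what we have just proved.

**(b)** Distinct fibres share no $K$-type. So a $K$-invariant Hermitian form on $E(\Gamma)$ is an orthogonal sum of forms $(b_v\,\cdot,\cdot)$, where $b_v$ is a self-adjoint $K$-endomorphism of $E_v$. By (4), the form is $\mathfrak g$-invariant exactly when
$$(\nu-c)\,b_wT_B+(\bar\nu+c)\,T_Bb_v=0$$
for all $B$ and all steps $v\to w$ in $\Gamma$, where $c=c(v,w)$. Since $c^2\ne\nu^2$ on these steps, the condition is
$$b_wT_B=r(c)\,T_Bb_v,\qquad r(c)=\frac{|c+\nu|^2}{c^2-\nu^2}\ne0 . \tag{6}$$

At the point $u$ of Lemma 5, $b_u$ is a scalar by Schur's lemma. If $b_v$ is a scalar, then (6) and Lemma 4 show that $b_w$ is the scalar $r(c)b_v$. Since $\Gamma$ is connected, nonzero invariant forms correspond to families of nonzero real numbers satisfying
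$$b_w=r\big(c(v,w)\big)\,b_v\quad\text{for all steps in }\Gamma. \tag{7}$$

If $\nu^2\notin\mathbb R$, no function is active, so $\Gamma=\Lambda$. This cell has an edge, and $r(c)$ is not real. Hence (7) has no solution.

If $\nu^2\in\mathbb R$, then $r(c)$ is real and $r(c)r(-c)=1$. So it suffices to solve (7) for the steps in directions $(1,1)$ and $(1,-1)$. Their labels are, respectively,
$$m+n+\rho\qquad\text{and}\qquad m-n+\rho+2-Q . \tag{8}$$
The first kind of step changes only $m+n$, and the second changes only $m-n$. Thus $b_v=\phi(m+n)\psi(m-n)$ solves (7), where $\phi$ and $\psi$ are defined by one-variable recursions. A positive solution exists exactly when all the $r(c)$ are positive, that is, when $c^2-\nu^2>0$ on every edge of $\Gamma$.

**(c)** Apply (a) to $\mathrm O(P,Q)$. The $K$-finite part of $J$ is the sum of the spaces $\mathcal H^m\otimes\mathcal H^n$ over a cell $\Gamma'$ for that group. So $\operatorname{Hom}_L(\sigma,J)$ gives the subquotient $E(\Gamma'\cap\Lambda)$ of $I$. If it is nonzero, then $m+n\equiv j \pmod 2$ on $\Gamma'$, and the two groups have the same active half-planes. Hence $\Gamma'\cap\Lambda$ is a cell for $G$, and (a) applies. ∎

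## 7. The explicit lists

Let $\mathcal C_+$ and $\mathcal C_-$ be the sets of labels of the steps in directions $(1,1)$ and $(1,-1)$. They are read off from (8) and the table in §2. For $\mathrm O(p,1)$ their union is $\rho+\mathbb N$ if $p\ge2$, and $\{0\}$ if $p=1$. In all other cases $\mathcal C_+=\rho+j+2\mathbb N$, and $\mathcal C_-$ is as follows.

| $G$ | $\mathcal C_-$ |
|---|---|
| any $\mathbb F$, $q\ge2$ | $\rho+j-Q+2\mathbb Z$ |
| $\mathrm{Sp}(p,1)$, $p\ge2$ | $2p-1-j+2\mathbb N$ |
| $\mathrm U(p,1)$, $p\ge1$ | $p-j+2\mathbb N$ |
| $\mathrm{Sp}(1,1)$ | $\{1-j,3-j,\dots,j-1\}$, empty if $j=0$ |

**Reducibility.** By Lemma 2, the cells are the components left after deleting the edges with $c^2=\nu^2$. So $I$ is reducible exactly when $\nu$ or $-\nu$ lies in $\mathcal C_+\cup\mathcal C_-$. This always requires $a\in\mathbb Z$. For $\mathbb F\ne\mathbb R$ it requires $a\in j+2\mathbb Z$, and that condition is sufficient when $q\ge2$. For $\mathrm U(p,1)$ the four possibilities are
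$$\beta\in\mathbb N,\qquad \alpha\in\mathbb N,\qquad \beta\in-p-\mathbb N,\qquad \alpha\in-p-\mathbb N,$$
as in [HT, Lemma 4.4].

**Complementary series.** Let $\nu_0$ be the least absolute value of a label. For real $\nu$, the module $I$ is irreducible and unitarizable exactly when $|\nu|<\nu_0$. In particular:

* for $q\ge2$, $\nu_0\in\{0,\frac12,1\}$ is the distance from $\rho+j-Q$ to $2\mathbb Z$;
* for $\mathrm O(p,1)$, $\nu_0=(p-1)/2$;
* for $\mathrm U(p,1)$ with $j\le p$, $\nu_0=p-j$;
* for $\mathrm{Sp}(p,1)$ with $p\ge2$ and $j\le2p-1$, $\nu_0=2p-1-j$;
* for $\mathrm{Sp}(1,1)$, $\nu_0$ is $3$ if $j=0$, is $1$ if $j>0$ is even, and is $0$ if $j$ is odd.

For larger $j$ in the third and fourth cases, $\nu_0$ is $0$ or $1$ according as the given expression is even or odd. The rank one cases with $j=0$ are Kostant's.

**Unitary constituents.** The cells and the criterion in (b) depend only on $\nu^2$, so for real $\nu$ we may take $\nu\ge0$. If $\nu\le\nu_0$, every constituent is unitarizable.

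Let $\nu>\nu_0$, and suppose that $q\ge2$ or that $G=\mathrm{Sp}(p,1)$ with $p\ge2$. On $\Lambda$ we have
$$A^{++}\le\min(A^{+-},A^{-+}),\qquad A^{+-}+A^{-+}=2\nu-2,\qquad A^{--}>-1 .$$
So the cells are the two *wings* $\{A^{+-}<0\}$ and $\{A^{-+}<0\}$, the finite cell $\{A^{++}\ge0\}$, and the remainder. Each of the first three is present only when its function is active and the set is nonempty.

* Every label within a wing has $|c|\ge\nu+2$. So the wings are unitarizable.
* The finite cell gives the trivial representation if $a=0$. If $a\ge1$, it contains the step $(a-1,1)\to(a,0)$, whose label $\nu-Q$ lies in $(-\nu,\nu)$. It is then not unitarizable.
* There are edges with $|c|=\nu_0$ and $m+n$ arbitrarily large. These lie in the remainder, which is therefore not unitarizable.

For $\mathrm{Sp}(1,1)$, and for $\mathrm U(p,1)$ with $p\ge2$, the graph $\Lambda$ is a product of two paths, labelled in increasing order by $\mathcal C_+$ and $\mathcal C_-$. For $\mathrm U(1,1)$ and $\mathrm O(p,1)$ it is a single path. Cut the paths at the labels $\pm\nu$. The constituents correspond to the resulting segments or products of segments. The unitarizable ones are those with no label in $(-\nu,\nu)$.

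**Identity components.** For $\mathbb F=\mathbb R$, the only properties of $K$ used in proving (a) and (b) are that the fibres are irreducible and pairwise inequivalent. So the proof applies unchanged to the subgroup $\mathrm O^+(p,1)$ preserving the nappes of the cone. It also applies to $\mathrm{SO}_0(p,q)$ for $p\ge3$, provided that for $q=2$ we let $n$ range over $\mathbb Z$, as for $\mathrm U(p,1)$. This gives the "folded out" diagrams of [HT, §2].

## References

[AH] C. Arends and J. Hilgert, *Spectral correspondences for rank one locally symmetric spaces: the case of exceptional parameters*, arXiv:2112.11073.

[BÓØ] T. Branson, G. Ólafsson and B. Ørsted, *Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup*, J. Funct. Anal. 135 (1996), 163–205.

[HC] Harish-Chandra, *Representations of a semisimple Lie group on a Banach space. I*, Trans. Amer. Math. Soc. 75 (1953), 185–243.

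[HT] R. Howe and E.-C. Tan, *Homogeneous functions on light cones: the infinitesimal structure of some degenerate principal series representations*, Bull. Amer. Math. Soc. 28 (1993), 1–74; arXiv:math/9301214.

[JW] K. Johnson and N. Wallach, *Composition series and intertwining operators for the spherical principal series. I*, Trans. Amer. Math. Soc. 229 (1977), 137–173.

[Kob] T. Kobayashi, *Discrete decomposability of the restriction of $A_{\mathfrak q}(\lambda)$ with respect to reductive subgroups and its applications*, Invent. Math. 117 (1994), 181–205.

[Kos] B. Kostant, *On the existence and irreducibility of certain series of representations*, Bull. Amer. Math. Soc. 75 (1969), 627–642.

[Mo] V. F. Molchanov, *Representations of pseudo-orthogonal groups associated with a cone*, Math. USSR-Sb. 10 (1970), 333–347.

[STV] H. Schlichtkrull, P. Trapa and D. Vogan, *Laplacians on spheres*, arXiv:1803.01267.
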